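\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Az}{\mathbb A}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\bG}{\mathbf G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rbar}{\overline R}
\newcommand{\hS}{\widehat S}
\newcommand{\hL}{\widehat L}
\newcommand{\hZ}{\widehat Z}
\newcommand{\loc}{[\tfrac1{1-t}]}
\newcommand{\sym}[1]{\langle #1\rangle}
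\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\gl}{gl}

\begin{document}

\title[Ring C*-algebras and Hilbert symbols]{Ring C*-algebras and Hilbert symbols -- K-theory for all integral domains with finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L80, 46L05; Secondary 11S31, 19F15}

\begin{abstract}
We determine the K-theory of the ring C*-algebra of every countable integral domain with finite quotients. Outside the known case of totally imaginary orders, it is the sum of an explicit torsion group and an exterior algebra twisted by Hilbert symbols. The twist distinguishes continuum many ring C*-algebras of discrete valuation rings with the same quotient field and the same completion.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.25cm}

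\section{Introduction}

Let $R$ be a countable integral domain which is not a field and has \emph{finite quotients}, meaning that $R/aR$ is finite for all $a\neq0$. The maps $r\mapsto b+ar$ with $a\ne0$ define isometries of $\ell^2(R)$, and these generate the ring C*-algebra $\fA[R]$. The construction is due to J.~Cuntz \cite{Cun} for $R=\Zz$ and to J.~Cuntz and X.~Li \cite{CL1} in this generality. Each $\fA[R]$ is a unital Kirchberg algebra satisfying the UCT, so its isomorphism class is determined by K-theory.

For rings of integers in number fields, the K-groups were found by Cuntz and Li \cite{CL2} when the only roots of unity are $\pm1$, and by X.~Li and W.~L\"uck \cite{LL} in general. Write the multiplicative group of the field as $\mu\times\Gamma$, with $\mu$ the group of roots of unity. For totally imaginary fields the result is
\begin{equation}\label{LLformula}
 K_*(\fA[R])\cong K_0(C^*(\mu))\otimes\Lambda^*\Gamma,
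\end{equation}
and otherwise one obtains $\Lambda^*\Gamma$. In particular, all these C*-algebras are isomorphic. C.~Bruce, Y.~Kubota and T.~Takeishi \cite{BKT} later gave a second proof. In positive characteristic, $\Fz_q[T]$ is treated in \cite{CL3}, and function fields with one infinite place are treated up to torsion in \cite{Li}. All of these computations use that the quotient field is a global field and that $\Gamma$ is free abelian.

The aim of this paper is to extend the theorem of Li and L\"uck to the whole class of rings in \cite{CL1}. The quotient field may have any characteristic and need not be finitely generated, $R$ need not be integrally closed, and $\Gamma$ need not be free. In this generality a formula of type \eqref{LLformula} is false, even modulo torsion. The correction is given by Hilbert symbols.

We need some notation. Let $K$ be the quotient field of $R$. Its group $\mu$ of roots of unity has finite order $m=\prod_\ell m_\ell$, where $m_\ell$ is a power of the prime $\ell$. We fix a decomposition $K^\times=\mu\times\Gamma$ and put $r_\ell=\dim_{\Fz_\ell}(\Gamma\otimes\Fz_\ell)\in\{1,2,\dots,\infty\}$. Extend $|a|=[R:aR]^{-1}$ multiplicatively to $K^\times$. For $\ell\neq\chr K$, let $d_\ell$ be the dimension of the $\Qz_\ell$-algebra $\Az_\ell=(\varprojlim_k R/\ell^kR)\otimes\Qz$, which may be zero, and let
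\[
 \chi_\ell\colon K^\times\to\Zz_\ell^\times,\qquad \chi_\ell(a)=|a|\det(a\mid\Az_\ell).
\]
We call $R$ \emph{exceptional} if it is an order in a totally imaginary number field. Then $\fA[R]$ is Morita equivalent to the ring C*-algebra of the maximal order, so \eqref{LLformula} holds. For all other rings, there is a largest power $w_\ell$ of $\ell$ with $\chi_\ell\equiv1\bmod w_\ell$, and it is divisible by $m_\ell$. We put $w_\ell=1$ for $\ell=\chr K$, and
\begin{gather*}
 g_\ell=w_\ell/m_\ell,\\
 \Gamma^1=\{a\in\Gamma:\ \chi_\ell(a)\equiv1\bmod m_\ell w_\ell\text{ for all $\ell\mid m$ with $d_\ell$ even}\}.
\end{gather*}
The product of the $m$-th Hilbert symbols over the places of $R$ gives an alternating form $\theta\colon\Gamma\times\Gamma\to\mu\cong\Zz/m$ (see \S~\ref{review}). Finally, let
\[
 S=\Zz[t]/(1+t+\dots+t^{m-1}),\qquad L=S\loc,\qquad
 \fc=\prod_{\ell\mid m}(1-t,\,m_\ell)^{-\lfloor d_\ell/2\rfloor}\subseteq L .
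\]
The ideals $(1-t,m_\ell)$ of $S$ are invertible, as their product is $(1-t)$.

\begin{theorem}\label{main}
Let $R$ be a countable integral domain with finite quotients which is neither a field nor exceptional. Then, as $\Zz/2$-graded groups,
\[
 K_*(\fA[R])\ \cong\ F\ \oplus\ \bigoplus_\ell\ \Zz/g_\ell\otimes\Lambda^*(\Zz^{\oplus(r_\ell-1)}),
\]
where $F$ is the following subgroup of $L\otimes\Lambda^*\Gamma$:
\[
 F=\fc\cdot\exp\Big(\frac{\iota_\theta}{1-t}\Big)\Big(S\otimes\Lambda^*\Gamma^1+(1-t)S\otimes\Lambda^*\Gamma\Big).
\]
The class of the unit is torsion. Its $\ell$-component is $1\otimes1$ if $\ell$ is invertible in $R$, and $0$ otherwise.
\end{theorem}

Here $\iota_\theta$ is contraction with an integral lift of $\theta$. Such lifts exist on finitely generated subgroups of $\Gamma$, and this suffices to define $F$ (see \eqref{FDelta}). For exceptional $R$, let $F$ be the group in \eqref{LLformula} and put $g_\ell=1$. The Kirchberg--Phillips theorem then gives

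\begin{corollary}\label{class}
Two countable integral domains with finite quotients, neither a field, have isomorphic ring C*-algebras if and only if
\begin{enumerate}
\item[(a)] their graded groups $F$ are isomorphic and their numbers $g_\ell$ agree, and
\item[(b)] for each $\ell$ with $g_\ell>1$, their numbers $r_\ell$ agree and $\ell$ is invertible in both rings or in neither.
\end{enumerate}
\end{corollary}

If $\Gamma$ is free, then $\theta$ has a global integral lift and does not affect the isomorphism class of $F$. This explains its absence from the earlier formulas. In general it cannot be omitted.

\begin{theorem}\label{examples}
There are a countable field $K$ and continuum many discrete valuation rings, each with quotient field $K$ and completion $\Zz_2$, whose ring C*-algebras have torsion-free and pairwise non-isomorphic $K_0$-groups. For none of these rings is $K_*(\fA[R])$ isomorphic to a direct sum of copies of $\Lambda^*\Gamma$.
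\end{theorem}

The proof borrows from several sources. The inductive limit in \S~\ref{additive} goes back to \cite{CL2,LL}, and a homological version is in \cite{BKT}. Lemma~\ref{basic}(ii) is a variant of the duality theorem and the homotopy argument of \cite{CL2}. Mapping the algebraic K-theory of local fields to a Picard spectrum, and passing from tame to wild places by a product formula, are ideas of D.~Clausen \cite{Cla}, who obtains the quadratic Hilbert symbol in this way. A K-theoretic construction of tame symbols of higher order from sets with an action of roots of unity was given by M.~Tamiozzo \cite{Tam}.

In \S~\ref{review} we collect background and complete the definition of $F$. The additive group is treated in \S~\ref{additive}, and the results above are proved in \S~\ref{mainsec}. One ingredient, the identification of certain homotopy classes with Hilbert symbols, is of a local nature and is established separately in \S~\ref{symbols}.

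\section{Review}\label{review}

The ring $R$ is Noetherian of dimension one. Its completion $\Rbar=\varprojlim R/aR$ is the product of the complete local rings $\widehat R_\fm$, and the adele ring $\Az=\Rbar\otimes_RK$ is the restricted product of the rings $\widehat R_\fm\otimes_RK$. Put
\[
 B=C_0(\Az)\rtimes K .
\]
By \cite[\S\S~3, 4]{CL1}, $\fA[R]$ is simple and purely infinite, and it is the full corner of $B\rtimes K^\times$ defined by the characteristic function $1_{\Rbar}$. Since $K\rtimes K^\times$ is amenable, $\fA[R]$ is nuclear and satisfies the UCT \cite{Tu}. Replacing $R$ by a module-finite extension in $K$ does not change $\Az$.

The ring $\widehat R_\fm$ is a finite free module over $\Zz_p$, or over $\Fz_p[[a]]$ with $0\ne a\in\fm$. So $\widehat R_\fm\otimes K$ is a finite product of local Artinian rings $X_v$ whose residue fields $K_v$ are local fields containing $K$. In particular, $\mu$ is finite, hence a direct factor of $K^\times$. We call the indices $v$ the \emph{places} of $R$, and write $e_v$ for the length of $X_v$. The map $X_v\to K_v$ has a continuous ring section. This follows from separability in characteristic $0$, and by lifting the constants and a uniformizer in characteristic $p$. Thus $X_v$ is a $K_v$-vector space of dimension $e_v$. It has a flag of ideals on whose subquotients $K^\times$ acts through $K^\times\subseteq K_v^\times$, and $\mu$ acts on $X_v$ by scalars.

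Let $(\ ,\ )_v$ be the $m$-th Hilbert symbol of $K_v$, and set
\[
 h(a,b)=\prod_v(a,b)_v^{e_v}\in\mu\qquad(a,b\in K^\times).
\]
We refer to \cite[Chapter~V and VI.8]{Neu} for Hilbert symbols and their reciprocity law. The local Artin symbol of $a\in K_v^\times$ acts on $\ell$-power roots of unity by the inverse of $|a|_vN_{K_v/\Qz_\ell}(a)$ if $v\mid\ell$, and by the inverse of $|a|_v$ otherwise. The product of these local characters, with multiplicities $e_v$, is $\chi_\ell$. Hence $\chi_\ell\equiv1\bmod m_\ell$, and
\begin{equation}\label{diag}
 h(a,a)=h(a,-1)=(-1)^{(\chi_2(a)-1)/m_2}\qquad\text{if $m$ is even.}
\end{equation}
We put $\theta(a,b)=-h(a,b)$ if $h(a,a)=h(b,b)=-1$, and $\theta(a,b)=h(a,b)$ otherwise. This form is bimultiplicative and alternating.

Assume that $R$ is not exceptional, and fix a generator $\zeta$ of $\mu$. Let $\Delta\subseteq\Gamma$ be a subgroup with finite basis $a_1,\dots,a_r$, and let $\iota_i$ be the contractions of $\Lambda^*\Delta$ with the dual basis. Choose integers with $\theta(a_i,a_j)=\zeta^{\theta_{ij}}$, and define
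\begin{equation}\label{FDelta}
\begin{aligned}
 F_0(\Delta)&=S\otimes\Lambda^*(\Delta\cap\Gamma^1)+(1-t)S\otimes\Lambda^*\Delta,\\
 F(\Delta)&=\fc\cdot\prod_{i<j}\Big(1+\frac{\theta_{ij}}{1-t}\,\iota_j\iota_i\Big)F_0(\Delta).
\end{aligned}
\end{equation}
The product is the exponential in Theorem~\ref{main}, and it depends only on the integral alternating form $(\theta_{ij})$. Since $m\in(1-t)S$ and the $\iota_i$ preserve $F_0(\Delta)$, the group $F(\Delta)$ is independent of this lift of $\theta$. Lifts restrict to subgroups, so $F(\Delta)$ increases with $\Delta$. By definition, $F=\bigcup_\Delta F(\Delta)$. Up to isomorphism, $F$ does not depend on $\zeta$: if $kk'\equiv1\bmod m$, the automorphism $t\mapsto t^k$ of $L$ preserves $S$, $(1-t)S$ and $\fc$, and $1/(1-t^k)\equiv k'/(1-t)\bmod S$.

For a finite group $H$, we use the functor $A\mapsto\bK^H(A)\simeq\bK(A\rtimes H)$ from $H$-C*-algebras, not necessarily separable, to spectra. It is lax symmetric monoidal, and its homotopy groups are the groups $K^H_*(A)$ with their usual products \cite[\S~1]{BEL}. We write the representation ring of $\mu$ as $\Zz[t]/(t^m-1)$, with $t$ a faithful character. The Baum--Connes conjecture with coefficients for the torsion-free abelian group $\Gamma$ \cite{HK}, in its homotopy theoretic form \cite{Kra}, gives
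\begin{equation}\label{assembly}
 K_*(\fA[R])\cong\pi_*\big(\bK^\mu(B)_{h\Gamma}\big)=\varinjlim_\Delta\pi_*\big(\bK^\mu(B)_{h\Delta}\big).
\end{equation}
Here $\Delta$ runs through the finitely generated subgroups of $\Gamma$, and the subscripts denote homotopy orbits. We identify the K-homology of the torus $\mathrm B\Delta$ with $\Lambda^*\Delta$ by the Pontryagin product.

\section{K-theory for certain additive crossed products}\label{additive}

An \emph{adelic space} $X$ is a non-zero countable restricted product of finite-dimensional vector spaces over non-archimedean local fields of one characteristic. In characteristic $0$ we require that, for each prime $\ell$, the product $X_\ell$ of the factors over $\Qz_\ell$ has finite dimension $d_\ell(X)$. In positive characteristic we put $X_\ell=0$. An example is $\Az$. Let
\[
 D(X)=C_0(X)\rtimes X,
\]
where the acting group carries the discrete topology. This construction is functorial for isomorphisms, and $D(X\times X')=D(X)\otimes D(X')$.

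\begin{lemma}\label{addK}
Let $V\subseteq X$ be a dense subspace over the prime field, and let $a$ be an automorphism of $(X,V)$ which scales Haar measure by $|a|$. Let $\ell$ be a prime different from the characteristic.
\begin{enumerate}
\item[(i)] In characteristic $0$, the group $K_*(C_0(X)\rtimes V)$ is torsion-free with rationalization $\Lambda^*_\Qz V$, and $a$ acts by $|a|\Lambda^*a$. In characteristic $p$, it is $\Zz[1/p]$ in degree $0$, and $a$ acts by $|a|$.
\item[(ii)] Its $\ell$-adic completion is $\Zz_\ell$ in degree $d_\ell(X)$, and $a$ acts by $|a|\det(a\mid X_\ell)$. If $d_\ell(X)=0$, then $[1_O]$ is a generator for every compact open subgroup $O$.
\item[(iii)] The map $C_0(X)\rtimes V\to D(X)$ is an isomorphism on $K_*(-;\Zz/\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compact open subgroup $O$ put $V_O=V\cap O$. Then $C_0(X)\rtimes V$ is the inductive limit of the algebras $c_0(X/O)\rtimes V$, which are Morita equivalent to $C^*(V_O)$. On K-theory, the connecting maps are the restrictions to subgroups of finite index.

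In characteristic $0$ we have $K_*(C^*(V_O))=\Lambda^*V_O$, and induction followed by restriction is multiplication by the index. So the limit is
\[
 \bigcup_O\vol(O)\,\Lambda^*V_O\subseteq\Lambda^*_\Qz V,
\]
which gives (i). As $V$ is dense and divisible, $V_O/\ell^kV_O=O_\ell/\ell^kO_\ell$, where $O_\ell=O\cap X_\ell$. Hence the map from the limit to
\[
 \bigcup_O\vol(O)\,\Lambda^*_{\Zz_\ell}O_\ell=\bigoplus_{j<d}\Lambda^j_{\Qz_\ell}X_\ell\ \oplus\ \vol(O)\,\Lambda^d_{\Zz_\ell}O_\ell,\qquad d=d_\ell(X),
\]
is bijective modulo every $\ell^k$. The last summand is independent of $O$ and the others are divisible. This proves (ii) and (iii).

In characteristic $p$, the full corner $C(O)\rtimes V_O$ is a twisted group algebra of the $\Fz_p$-vector space $\widehat O\oplus V_O$ with non-degenerate commutator form. Every finite subspace lies in a non-degenerate finite subspace. So the corner is a unital inductive limit of algebras $M_{p^k}(\Cz)$ of unbounded size, and the trace given by Haar measure identifies $K_0$ with $\Zz[1/p]\cdot\vol(O)$. All the claims follow.
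\end{proof}

\begin{lemma}\label{rational}
Suppose that $R$ is not exceptional. Then $\chi_\ell\neq1$ for all $\ell\ne\chr K$. Moreover, $K^\times$ has a finite subset such that $H_*(G;K_*(B)\otimes\Qz)=0$ for every subgroup $G\subseteq K^\times$ containing it.
\end{lemma}

\begin{proof}
An element of an abelian group acts trivially on the homology of that group with any coefficients. As $R$ is not a field, some $|a|$ is different from $1$, and this settles the case of positive characteristic.

Let $\chr K=0$. We claim that $a\mapsto|a|^{-1}$ is not the restriction of a homogeneous polynomial function $N$ on the $\Qz$-vector space $K$. Suppose that it is, of degree $d$. Then $d\geq1$, and $N(p)=p^d$ shows that $d_p=d$ for all primes $p$. The function $N$ extends multiplicatively to $K\otimes\overline\Qz$. For $a\in K$, consider the rational polynomial $f(x)=N(x-a)=\prod_{i=1}^d(x-\alpha_i)$. We have $N(f(a))=\prod_iN(a-\alpha_i)=0$, so $f(a)=0$. Thus $[K:\Qz]\le d$, and the surjections $K\otimes\Qz_p\to\Az_p$ are bijective. Elements of $R$ preserve a lattice in each $\Az_p$, so $R$ is an order. Now $N^2=N_{K/\Qz}^2$ forces $N_{K/\Qz}=N\geq0$. Hence $K$ is totally imaginary, a contradiction.

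The claim implies $\chi_\ell\neq1$. For the second assertion, note that $2\in K^\times$ acts on the summand $\Lambda^j_\Qz K$ by $2^{j-d_2}$. So we only have to consider $j=d_2$. The operators $\Lambda^ja$, $a\in K^\times$, span a commutative $\Qz$-algebra. If the elements $|a|\Lambda^ja-1$ generated a proper ideal, the quotient would be $\Qz$ and $\Lambda^ja$ would map to $|a|^{-1}$, contrary to the claim. So finitely many of these elements generate the unit ideal. They act as zero on the homology once $G$ contains the corresponding $a$.
\end{proof}

\section{K-theory for ring C*-algebras}\label{mainsec}

Let $R$ be non-exceptional. We first invert $1-t$, which removes both $\Az$ and the additive group from the problem. It then remains to work at the maximal ideals $(\ell,1-t)$ of $\Zz[t]/(t^m-1)$. After completion there, $\bK^\mu(B)$ is essentially a module of rank one, and the action of $\Delta$ is classified by a generalized cohomology class of the torus $\mathrm B\Delta$. We describe this class by a sequence of symbols and compute the homotopy orbits from them. Finally, we assemble the primes and pass to the limit over $\Delta$.

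\subsection{Inverting $1-t$}

\begin{lemma}\label{localize}
Evaluation at $0$ and inclusion, $\Cz\leftarrow C_0(\Az)\to B$, induce isomorphisms on $K^\mu_*\loc$.
\end{lemma}

\begin{proof}
The functor $K^*_\mu\loc$ vanishes on free locally compact $\mu$-spaces \cite[\S~4]{Seg}. This applies to $\Az\setminus\{0\}$ and settles the first map.

For the second map we may replace $R$ by $R[\mu]$. As in Lemma~\ref{addK}, $K^\mu_*(B)$ is the inductive limit of the groups $K^*_\mu(Y_a)$, where $Y_a$ is the Pontryagin dual of $aR$ and the connecting maps are direct images along the finite coverings $Y_a\to Y_{ab}$. After inverting $1-t$, we may replace $Y_a$ by the set $Y_a'$ of points with non-trivial stabilizer. The points fixed by $1\ne\xi\in\mu$ are the characters of $aR/(1-\xi)aR$. So $Y'_a$ is finite, and it is mapped to $0$ in $Y_{am}$ because $1-\xi$ divides $m$. Therefore the limit is $L$, and $[1_{\Rbar}]$ corresponds to the permutation representation on $Y_1'$.

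The character of this representation at $\xi\neq1$ is $[R:(1-\xi)R]$. This is a power of $\ell$ if the order of $\xi$ is a power of a prime $\ell$, and it is $1$ otherwise. In either case it is a unit of $\Zz[\xi,(1-\xi)^{-1}]$. These rings are the quotients of $L$ by its minimal primes, so $[1_{\Rbar}]$ corresponds to a unit of $L$.
\end{proof}

Both maps are $\Gamma$-equivariant. So inverting $1-t$ gives homomorphisms
\begin{equation}\label{Phi}
 \Phi_\Delta\colon\pi_*\big(\bK^\mu(B)_{h\Delta}\big)\to L\otimes\Lambda^*\Delta,
\end{equation}
natural in $\Delta$. We have to find their kernels and images.

\subsection{Completing at a prime}\label{complete}

Fix a prime $\ell\neq\chr K$. Let $H\subseteq\mu$ be the subgroup of order $n=m_\ell$, where $n=1$ is allowed. For an $H$-C*-algebra $A$, let $M(A)$ be the $\ell$-completion of $\bK^H(A)$. Put $\bP=M(\Cz)$ and $\bL=\bP\loc$. These commutative ring spectra are $2$-periodic and have no odd homotopy. We write
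\begin{gather*}
 P=\pi_0\bP=\Zz_\ell[t]/(t^n-1),\qquad \nu=1+t+\dots+t^{n-1},\\
 \hS=P/\nu P,\qquad \hL=\pi_0\bL=\hS[\tfrac1\ell].
\end{gather*}
Note that $\nu P=\Zz_\ell\nu$ and $\nu^2=n\nu$. All C*-algebras below are inductive limits of algebras in the bootstrap class, so the K\"unneth formula applies to them.

An \emph{$\ell$-equivalence} is an equivariant homomorphism which is bijective on non-equivariant K-theory with $\Zz/\ell$-coefficients.

\begin{lemma}\label{nak}
The functor $M$ sends $\ell$-equivalences to equivalences.
\end{lemma}

\begin{proof}
By equivariant Bott periodicity, the cofibre of $1-t$ on $M(A)$ is $M(A\otimes C(S^1))$, for a free rotation action of $H$. It is built from two copies of $M(A\otimes C(H))$, which is the completion of $\bK(A)$. So if $f$ is an $\ell$-equivalence, $1-t$ is invertible on the cofibre of $M(f)$. This cofibre is $\ell$-complete and $(1-t)^n\in\ell P$, so it vanishes.
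\end{proof}

A \emph{pointed algebra} is an $H$-C*-algebra $A$ with an equivariant homomorphism $C_0(Y)\to A$. Here $Y=X\times W$, where $X$ is a second countable totally disconnected locally compact abelian group, $W$ is a finite-dimensional real vector space, and $H$ acts on both by automorphisms, freely away from $0$. The algebras $\Cz$, $B$, $D(X)$ and $C_0(W)$ are pointed in the evident way, and so are tensor products of pointed algebras. The space $Y\setminus\{0\}$ consists of the induced $H$-space $(X\setminus\{0\})\times W$ and finitely many free cells. Hence
\begin{equation}\label{killed}
 \text{a fixed power of $1-t$ annihilates }\pi_*M(C_0(Y\setminus\{0\})).
\end{equation}
So evaluation at $0$ provides a map $\beta_A\colon\bL\simeq M(C_0(Y))\loc\to M(A)\loc$.

We call $A$ \emph{invertible} if $\beta_A$ is an equivalence and there is $b\in\pi_0M(A)$ such that multiplication by $b$ is an equivalence $M(A')\to M(A\otimes A')$ for all $A'$. Then $M(A)$ is free of rank one over $\bP$, and $\beta_A^{-1}$ defines a map
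\[
 \phi_A\colon M(A)\to\bL .
\]
It follows from the definition that if two of $A$, $A'$, $A\otimes A'$ are invertible, then so is the third. By Lemma~\ref{nak} and the K\"unneth formula, invertibility and the pair $(M(A),\phi_A)$ are preserved by \emph{pointed $\ell$-equivalences}. These are $\ell$-equivalences together with a compatible equivariant map $C_0(Y)\to C_0(Y')$ which commutes with evaluation at $0$.

Consider free $\bP$-modules of rank one, equipped with a trivialization over $\bL$. Under tensor product they form the infinite loop space of the cofibre $\bG$ of the map of unit spectra $\gl_1\bP\to\gl_1\bL$. For $j\geq1$ we have
\begin{equation}\label{piG}
 \pi_1\bG=P^\times\cap(1+\Zz_\ell\nu),\qquad \pi_{2j}\bG=\hL/\hS,\qquad \pi_{2j+1}\bG=\Zz_\ell\nu .
\end{equation}
The assignment $A\mapsto(M(A),\phi_A)$ is a symmetric monoidal functor from the groupoid of invertible pointed algebras to this space. So if a discrete abelian group $G$ acts on such an algebra, commuting with $H$, we obtain a class
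\[
 J(A)\in\bG^0(\mathrm BG),\qquad\text{with}\qquad J(A\otimes A')=J(A)+J(A').
\]
Each $a\in G$ defines an element of $\pi_1(\Sigma^\infty\mathrm BG)\subseteq\pi_1(\Sigma^\infty_+\mathrm BG)$. Evaluating $J(A)$ on Pontryagin products gives the \emph{symbols}
\[
 \sym{a_1,\dots,a_j}_A\in\pi_j\bG\qquad(j\geq1).
\]
They are multilinear and antisymmetric, and they vanish for the trivial action. Taking $A'=C(H)$ shows that $b$ restricts to a generator of the completed non-equivariant K-theory of $A$. Let $\chi(a)\in\Zz_\ell^\times$ be the scalar by which $a$ acts there. It is the value of $\sym a_A$ at $t=1$, so
\begin{equation}\label{first}
 \sym a_A=1+\tfrac{\chi(a)-1}{n}\,\nu .
\end{equation}
If $n\le2$, let $\sigma$ denote $\Rz$ with the faithful action of $H$ and the trivial action of $G$.

\begin{lemma}\label{basic}
Let $X$ be an adelic space of characteristic different from $\ell$, and let $V$ be a finite-dimensional $\Qz$-vector space. Suppose that $H\times G$ acts on them, with $H$ acting freely away from $0$.
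\begin{enumerate}
\item[(i)] If $d_\ell(X)=0$ and $X$ has an $H\times G$-invariant compact open subgroup, then $D(X)$ is invertible and $J(D(X))=0$.
\item[(ii)] Let $V_f=V\otimes\widehat\Zz$ and $V_\Rz=V\otimes\Rz$. Then $D(V_f)\otimes C_0(V_\Rz)$ is invertible and its class $J$ vanishes.
\item[(iii)] Put $A=D(X)$ if $d_\ell(X)=2k$, and $A=D(X)\otimes C_0(\sigma)$ if $d_\ell(X)=2k+1$. Then $A$ is invertible and $\phi_A(\pi_0M(A))=(1-t)^{-k}\hS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{addK}, the characteristic function of the subgroup defines a $G$-equivariant pointed $\ell$-equivalence $\Cz\to D(X)$.

(ii) Put $Y=V_f\times V_\Rz$, and let $u\in V$ act on $[0,1]\times Y$ by $(s,x,y)\mapsto(s,x+u,y+su)$. Consider the $G$-equivariant pointed maps
\begin{multline*}
 D(V_f)\otimes C_0(V_\Rz)\leftarrow(C_0(V_f)\rtimes V)\otimes C_0(V_\Rz)\xleftarrow{s=0}C_0([0,1]\times Y)\rtimes V\\
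 \xrightarrow{s=1}C_0(Y)\rtimes V\to c_0(V)\rtimes V\leftarrow\Cz .
\end{multline*}
The first is an $\ell$-equivalence by Lemma~\ref{addK}. The two evaluations are bijective on K-theory by the Pimsner--Voiculescu sequence and continuity. The fourth map is restriction to the discrete cocompact subgroup $V\subseteq Y$. It is Morita equivalent to the evaluation $C(Y/V)\to\Cz$. As $Y/V$ is dual to a $\Qz$-vector space, its reduced K-theory is uniquely divisible, so this is an $\ell$-equivalence too. The last map is given by $1_{\{0\}}$, a projection of rank one in $c_0(V)\rtimes V\cong\mathcal K(\ell^2V)$.

(iii) We may take $G$ trivial and, by (i), assume $d_\ell(X)>0$. As a representation of $H$, the space $X_\ell$ is isomorphic to $V\otimes\Qz_\ell$ for some vector space $V$ over the $n$-th cyclotomic field. By (i), factors away from $\ell$ can be ignored, so we may assume $X=V_f$. Now $V_\Rz$ is $W$ or $W\oplus\sigma$, with $W$ a complex representation of dimension $k$; the second case occurs only for $n\le2$. By Bott periodicity, $C_0(W)$ is invertible and its map $\phi$ has image $(1-t)^k\hS$. So the claim follows from (ii).
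\end{proof}

Define a homomorphism $\kappa\colon H\to\hL/\hS$ by $\kappa(\xi)=k/(1-t)$ if $t(\xi)=e^{2\pi ik/n}$. The next proposition is proved in \S~\ref{symbols}.

\begin{proposition}\label{hilbert}
Let $A$ be the algebra of Lemma~\ref{basic}(iii) for $X=\Az$ and $G=K^\times$. Its symbols of length at least $3$ vanish, and there is a sign $\varepsilon$ such that
\[
 \sym{a,b}_A=\varepsilon\,\kappa\big(h(a,b)^{m/n}\big)\qquad\text{for all }a,b\in K^\times.
\]
\end{proposition}

\subsection{Homotopy orbits}

Let $\Delta\cong\Zz^r$, $r\geq1$, act on an invertible pointed algebra $A$. A basis $a_1,\dots,a_r$ is \emph{adapted} if
\[
 \chi(a_i)-1\in n(\chi(a_1)-1)\Zz_\ell\qquad\text{for all }i\geq2 .
\]
Adapted bases exist. This is clear if $\chi=1$ or $n=1$. Otherwise, let $w$ generate the ideal spanned by all $\chi(a)-1$, and choose $a_2,\dots,a_r$ in the kernel of the surjective homomorphism $(\chi-1)/w\colon\Delta\to\Zz/n$.

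For $y\in\Zz_\ell\nu$, let $C_y$ be the cofibre of $y\colon\bP\to\bP$. There is a path from $y$ to $0$ in $\Omega^\infty\bL$, unique up to homotopy because $\pi_1\bL=0$. It gives a canonical splitting $C_y\loc\simeq\bL\wedge S^1_+$. For $I\subseteq\{1,\dots,r\}$, we write $\sym{a_I}$ for the symbol of the $a_i$ with $i\in I$, in increasing order, and $\iota_I$ for the corresponding product of contractions.

\begin{proposition}\label{orbits}
Let $a_1,\dots,a_r$ be adapted, and assume that $\sym{a_I}=0$ whenever $|I|\geq3$ is odd. Choose $c\in\hL^\times$ with $\phi_A(\pi_0M(A))=c\hS$, and lifts $\vartheta_I\in\hL$ of $\sym{a_I}$ for even $|I|\geq2$. Put $y_i=\sym{a_i}-1$, $C=C_{y_1}$, and let $\Delta'$ be spanned by $a_2,\dots,a_r$. Then there is an equivalence of $\bP$-modules
\[
 M(A)_{h\Delta}\simeq C\wedge\mathrm B\Delta'_+ .
\]
Under it, $(\phi_A)_{h\Delta}$ is the map to $\bL\wedge\mathrm B\Delta_+$ given by the canonical splitting, followed by an automorphism which acts on $\hL\otimes\Lambda^*\Delta$ as
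\[
 \Theta=c\prod_I(1\pm\vartheta_I\iota_I).
\]
The signs depend only on $|I|$.
\end{proposition}

\begin{proof}
The torus $\mathrm B\Delta$ splits stably into spheres indexed by the subsets $I$. So $J(A)$ is determined by $c$ and the $\sym{a_I}$. It is therefore the sum of the classes $1+y_i\in\pi_1\bG$, pulled back from the coordinate circles, and the image of the unit $c\prod_I(1+\vartheta_Ix_I)$ of $\bL^0(\mathrm B\Delta)$, where $x_I$ is the Bott class of the $I$-th sphere. The class $1+y_i$ describes $\bP$ with monodromy $1+y_i$, and the homotopy orbits of this module are $C_{y_i}$. The unit changes only the trivialization, and it acts on $\bL\wedge\mathrm B\Delta_+$ by cap product. Thus
\[
 M(A)_{h\Delta}\simeq C_{y_1}\otimes_\bP\dots\otimes_\bP C_{y_r},
\]
and $\phi_A$ induces the product of the canonical splittings, followed by $\Theta$.

Multiplication by $y_1$ is null on $C$. Indeed, we may assume $y_1\ne0$. Since the map is null on the bottom cell, it lies in the subgroup $\pi_1C/y_1\pi_1C=(1-t)P$ of $\pi_0\End_\bP(C)$. On this subgroup $1-t$ is injective, whereas $(1-t)y_1=0$.

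Let $\mathbf E$ be the fibre of $\bP\to\End_\bP(C)$. We have shown that $y_1$ has a lift $\tilde y_1\in\pi_0\mathbf E$. For $i\geq2$, adaptedness and $\nu^2=n\nu$ give $y_i=\lambda_i\nu y_1$ with $\lambda_i\in\Zz_\ell$. The lift $\tilde y_i=\lambda_i\nu\tilde y_1$ of $y_i$ defines an equivalence $C\otimes_\bP C_{y_i}\simeq C\wedge S^1_+$. As $\nu$ vanishes in $\hL$, there is a path from $\tilde y_i$ to $0$ in $\Omega^\infty(\mathbf E\loc)$, and it projects to a path from $y_i$ to $0$ in $\Omega^\infty\bL$. So after inverting $1-t$, this equivalence is the one given by the canonical splitting of $C_{y_i}$. Now apply this for $i=2,\dots,r$.
\end{proof}

\subsection{End of proof}

Fix any prime $\ell$, let $\fq=(\ell,1-t)$, and write $\mu=H\times\mu'$ with $|H|=n=m_\ell$. We take $\Delta\neq1$ so large that $\mu\times\Delta$ contains the finite set of Lemma~\ref{rational} and, if $\ell\ne\chr K$, an element $a$ with $\chi_\ell(a)\not\equiv1\bmod\ell w_\ell$. Let $Z$ be the localization of $\bK^\mu(B)_{h\Delta}$ at $\fq$, and let $\hZ$ be its $\ell$-completion.

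The summand of $K^\mu_*(B)\otimes\Qz$ on which $t=1$ is $(K_*(B)\otimes\Qz)^\mu$. By Lemma~\ref{rational} it does not contribute to the homotopy orbits. So \emph{the kernel of $\Phi_\Delta$ is the torsion subgroup}.

Restriction from $\mu$ to $H$ followed by induction is multiplication by $[\ell^2(\mu/H)]\notin\fq$, and the other composite is the sum over $\mu'$. Hence restriction gives
\begin{equation}\label{transfer}
 K^\mu_*(B;\Zz/\ell)_\fq\cong K^H_*(B;\Zz/\ell)^{\mu'} .
\end{equation}
If $w_\ell=1$, then $H$ is trivial, and Lemma~\ref{addK} shows that $K_*(B;\Zz/\ell)$ is zero or a non-trivial character of $\mu\times\Delta$. So $\hZ=0$ and $\pi_*Z$ has no torsion. Also $L_\fq=0$, so such primes contribute nothing.

From now on let $w_\ell>1$. Then $\chi_\ell$ is trivial on $\mu'$. By Lemma~\ref{addK}, $B\to D(\Az)$ is a pointed $\ell$-equivalence, and the character $\chi$ of the algebra $A$ in Proposition~\ref{hilbert} is $\chi_\ell$. Choose an adapted basis of $\Delta$. For $i<j$ we have
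\[
 h(a_i,a_j)^{m/n}=\theta(a_i,a_j)^{m/n}.
\]
This is clear for odd $\ell$. For $\ell=2$ it follows from \eqref{diag}, as $\chi_2(a_j)\equiv1\bmod n^2$. So Propositions~\ref{hilbert} and~\ref{orbits} apply with
\begin{equation}\label{Theta}
 \Theta=(1-t)^{-\lfloor d_\ell/2\rfloor}\prod_{i<j}\Big(1+\frac{\theta_{ij}}{1-t}\,\iota_j\iota_i\Big),
\end{equation}
provided that $t(\zeta^{m/n})=e^{\pm2\pi i/n}$ with the appropriate sign. We choose $\zeta$ so that this holds for all $\ell\mid m$, which is permitted by \S~\ref{review}.

\subsubsection{The torsion-free part}
Suppose first that $d_\ell$ is even. By \eqref{first}, $\mu'$ acts trivially on $\pi_*M(B)$, so \eqref{transfer} gives $\hZ\simeq M(A)_{h\Delta}$. The character $\chi_\ell$ is also trivial on $H$, since $H$ fixes the restriction of an equivariant class. Hence $\chi_\ell(a_1)-1$ generates $w_\ell\Zz_\ell$, and
\[
 \pi_0C=P/g_\ell\nu P,\qquad\pi_1C=(1-t)P .
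\]
So the torsion subgroup of $\pi_*\hZ$ is $\Zz/g_\ell\otimes\Lambda^*\Delta'$. The quotient by it is mapped by $\phi_A$ isomorphically onto
\[
 \Theta\big(\hS\otimes\Lambda^*\Delta'+(1-t)\hS\otimes a_1\wedge\Lambda^*\Delta'\big).
\]
This is $F(\Delta)\otimes_S\hS$, because $(\Delta\cap\Gamma^1)\otimes\Zz_\ell$ has the basis $a_1^n,a_2,\dots,a_r$ and $n\in(1-t)\hS$.

Now suppose that $d_\ell$ is odd. Then $\chi_\ell(-1)=-1$, so $\ell=n=w_\ell=2$ and $g_\ell=1$. Put $\mathbf I=M(C_0(\sigma))$. It has no odd homotopy, and evaluation at $0$ identifies $\pi_0\mathbf I$ with $(1-t)P$. Bott periodicity for $\sigma\oplus\sigma$ gives a $K^\times$-equivariant equivalence
\[
 M(B)\simeq M(A\otimes C_0(\sigma))\simeq M(A)\otimes_\bP\mathbf I,
\]
which multiplies the map to $\bL$ by $1-t$. Again $\mu'$ acts trivially on homotopy, so $\hZ\simeq(C\otimes_\bP\mathbf I)\wedge\mathrm B\Delta'_+$. Since $\nu$ annihilates $\pi_0\mathbf I$, both $\pi_0$ and $\pi_1$ of $C\otimes_\bP\mathbf I$ are $(1-t)P$. Thus $\pi_*\hZ$ is torsion-free and is mapped isomorphically onto $\Theta(\hS\otimes\Lambda^*\Delta)$. This is again $F(\Delta)\otimes_S\hS$, because $\Gamma^1$ now has odd index.

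In both cases $\pi_*\hZ\otimes\Qz=\hL\otimes\Lambda^*\Delta$. The spectrum $Z$ is the homotopy pullback of $\hZ\to\hZ_\Qz\leftarrow Z_\Qz$. As $\Phi_\Delta$ and $\phi$ are defined by the same homomorphisms of C*-algebras, the right hand map induces the inclusion $L_\fq\otimes\Lambda^*\Delta\subseteq\hL\otimes\Lambda^*\Delta$. Its image is dense, and the image of $\pi_*\hZ$ is open. So the Mayer--Vietoris sequence shows that $\pi_*Z$ is the pullback of the homotopy groups. Therefore $\pi_*Z$ and $\pi_*\hZ$ have the same torsion, and
\[
 (\operatorname{im}\Phi_\Delta)_\fq=F(\Delta)_\fq .
\]
At a maximal ideal not containing $1-t$, the map $\Phi_\Delta$ is bijective and $F(\Delta)$ agrees with $L\otimes\Lambda^*\Delta$. Since $L_\fq=0$ for $\ell\nmid m$, we conclude that $\operatorname{im}\Phi_\Delta=F(\Delta)$ for all large $\Delta$. By \eqref{assembly} we obtain an exact sequence
\begin{equation}\label{ses}
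 0\to\bigoplus_\ell T_\ell\to K_*(\fA[R])\to F\to0,
\end{equation}
where $T_\ell$ is the inductive limit of the torsion subgroups of the $\pi_*\hZ$. In particular, $g_\ell T_\ell=0$.

\subsubsection{The torsion part}
Let $g=g_\ell>1$ and $w=w_\ell$, so that $d_\ell$ is even. We need a description of the torsion which is natural in $\Delta$. Consider the spectral sequence
\[
 H_*(\Delta;P)\Longrightarrow\pi_*\hZ,
\]
where $\Delta$ acts on $P$ by \eqref{first}. The left hand side is the Koszul homology of $y_1,\dots,y_r$, which are multiples of $y_1$. So it is isomorphic to $\pi_*C\otimes\Lambda^*\Delta'$, as is the right hand side. Comparing ranks shows that all differentials have finite image. A non-zero differential would therefore lower the order of the torsion subgroup. Comparing these orders shows that the differentials vanish, and that the graded pieces of the torsion of $\pi_*\hZ$ are the full torsion subgroups of the $H_j(\Delta;P)$.

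Let $\psi_\Delta\colon\Delta\otimes\Zz/w\to\Zz/w$ be the surjection $a\mapsto(\chi_\ell(a)-1)/w$. For the submodule $\Zz_\ell\nu\subseteq P$, the Koszul differential is $w$ times the contraction with a $\Zz_\ell$-linear lift of $\psi_\Delta$. So reduction modulo $w$ identifies $H_j(\Delta;\Zz_\ell\nu)$ naturally with
\[
 \Lambda^j(\ker\psi_\Delta)\subseteq\Lambda^j(\Delta\otimes\Zz/w)=H_j(\Delta;\Zz/w).
\]
The Koszul complex also shows that $H_j(\Delta;\Zz_\ell\nu)\otimes\Zz/g$ is mapped isomorphically onto the torsion of $H_j(\Delta;P)$.

In the limit, the $\Zz/g$-module $T_\ell$ has an exhaustive increasing filtration with subquotients $\Lambda^j(\ker\psi_\Gamma)\otimes\Zz/g$, $j\geq0$, in degree $j$. As $\Gamma$ is torsion-free, $\Gamma\otimes\Zz/w$ is free of rank $r_\ell$ over $\Zz/w$, and $\ker\psi_\Gamma$ is free of rank $r_\ell-1$. So the filtration splits, and
\[
 T_\ell\cong\Zz/g_\ell\otimes\Lambda^*(\Zz^{\oplus(r_\ell-1)}).
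\]

\begin{proof}[Proof of Theorem~\ref{main}]
We show that \eqref{ses} splits. The element $1+t+\dots+t^{m-1}$ annihilates $F$, and for $\ell\nmid m$ it acts on $T_\ell$ as the unit $m$. This gives a retraction onto $\bigoplus_{\ell\nmid m}T_\ell$. The torsion subgroup of its kernel has finite exponent, and a torsion subgroup of finite exponent is always a direct summand.

For $0\neq a\in R$, the unit of $\fA[R]$ is a sum of $[R:aR]$ range projections of isometries. Hence $[1]=[R:aR]\cdot[1]$. So $[1]$ is torsion, and taking $a=\ell$ shows that its $\ell$-component vanishes if $d_\ell>0$. Let $d_\ell=0$ and $g_\ell>1$. Then $[1]$ is induced from $[1_{\Rbar}]\in K_0(B)$, which generates the $\ell$-adic completion by Lemma~\ref{addK}. Its image in $\pi_0M(B)\cong P$ therefore generates $\Zz_\ell\nu$, and so it generates the piece $j=0$ of $T_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
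By \cite[Theorem~8.4.1]{Ror}, the algebras are classified by $K_*$ together with $[1]$. The quotient of $K_*$ by its torsion is $F$. The $\ell$-torsion is free over $\Zz/g_\ell$ of rank $2^{r_\ell-1}$, read as countably infinite if $r_\ell=\infty$. If $g_\ell>1$, the $\ell$-component of $[1]$ is non-zero exactly when $\ell$ is invertible in $R$. For exceptional rings $[1]=0$, since it is torsion. So the data in (a) and (b) are equivalent to the classifying invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Let $G=\bigoplus_p\Zz[1/p]e_p$, the sum over all odd primes, and let $K$ be the quotient field of the group ring $\Qz[G]$. Then $K^\times/{\pm G}$ is free abelian; see \cite{May} for constructions of this kind. Indeed, write $G$ as an increasing union of finitely generated groups $G_k$. The group $K^\times/\Qz^\times G$ is the inductive limit of the divisor groups of the factorial rings $\Qz[G_k]$. The inclusions of these rings are smooth and faithfully flat, so prime divisors pull back to non-zero reduced divisors without common components. Hence the connecting maps are injective with free cokernel, and the limit is free.

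Let $\Sigma$ be a set of at least two odd primes. Choose algebraically independent $x_p\in1+4\Zz_2$ such that $x_p\equiv5\bmod8$ exactly for $p\in\Sigma$. The map $\sum\alpha_pe_p\mapsto\prod x_p^{\alpha_p}$ extends to an embedding $K\to\Qz_2$. Let $R_\Sigma$ be the preimage of $\Zz_2$. It is a discrete valuation ring with completion $\Zz_2$.

Here $m=2$, $d_2=1$ and $w_2=2$, while $\chi_\ell(2)=1/2$ gives $w_\ell=1$ for odd $\ell$. So there is no torsion, $S=\fc=\Zz$, $1-t=2$ and $\Gamma^1=\Gamma$. We take $\Gamma=2^\Zz\times U$ with $U=K\cap(1+4\Zz_2)$. Let $s\colon U\to\Zz/2$ be the surjection with kernel $U'=K\cap(1+8\Zz_2)$. The quadratic Hilbert symbol of $\Qz_2$ is trivial on $U\times U$ and on the pair $(2,2)$, and $(2,u)=(-1)^{s(u)}$. Write $\pi$ and $f$ for the elements $2$ and $5$ of $\Gamma=\Lambda^1\Gamma$. Then \eqref{FDelta} gives
\[
 F=\{\tfrac12z+\pi\wedge y:\ y,z\in\Lambda^*U,\ z\equiv\iota_sy\bmod2\}.
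\]
We have $\Lambda^*U'=\{y\in\Lambda^*U:\iota_sy\equiv0\bmod2\}$, as one checks on finitely generated subgroups using a basis with at most one element outside $U'$. So $\frac12z+\pi\wedge y\mapsto z$ maps $F$ to $\Lambda^*U'$ with kernel $\pi\wedge\Lambda^*U'$. It is split by $z\mapsto\frac12z+\pi\wedge f\wedge z$. Consequently
\[
 K_0(\fA[R_\Sigma])\cong K_1(\fA[R_\Sigma])\cong\Lambda^*U'
\]
as ungraded groups. Moreover, $U'$ is the direct sum of a free abelian group and
\[
 G\cap U'=\Big\{\sum\alpha_pe_p:\ \sum_{p\in\Sigma}\alpha_p\equiv0\bmod2\Big\}.
\]

For a torsion-free group $N$, put $N(p)=\bigcap_kp^kN$; the quotient $N/N(p)$ is torsion-free. Let $N=\Lambda^*U'$, and let $p\ne q$ be odd primes. If $p,q\in\Sigma$, the degree one part of $N(p)+N(q)$ is $2\Zz[1/p]e_p+2\Zz[1/q]e_q$. So $e_p+e_q$ has order two in $N/(N(p)+N(q))$. If $p\notin\Sigma$, then $U'=\Zz[1/p]e_p\oplus U''$, where $U''\otimes\Zz_{(p)}$ is free over $\Zz_{(p)}$. Hence $N=N(p)\oplus\Lambda^*U''$, and $N/(N(p)+N(q))$ is torsion-free. Thus $K_0(\fA[R_\Sigma])$ determines $\Sigma$.

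Finally, $\Gamma$ is the direct sum of $G$ and a free group. So the last argument shows that all the quotients $N/(N(p)+N(q))$ are torsion-free when $N$ is a sum of copies of $\Lambda^*\Gamma$.
\end{proof}

\begin{remark}
If $\Gamma$ is free and $m>1$, then $F$ is free abelian of infinite rank in both degrees. For the ring of integers in a number field with a real place, $\chi_\ell$ is the sign of the norm, so all $g_\ell$ are $1$, in agreement with \cite{CL2,LL}. For a function field with constant field $\Fz_q$ and one infinite place of degree $f$, we get $\prod_\ell g_\ell=(q^f-1)/(q-1)$. This is the number which is inverted in \cite{Li}.
\end{remark}

\section{Identification of the symbols}\label{symbols}

It remains to prove Proposition~\ref{hilbert}. We keep the notation of \S~\ref{complete}. From the previous section we only use the construction of $J$, Lemma~\ref{basic} and Proposition~\ref{orbits}, none of which depends on that proposition.

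\subsection{Local J-homomorphisms}

Let $E$ be a non-archimedean local field of characteristic different from $\ell$, with an embedding $H\subseteq E^\times$. By Lemma~\ref{basic}(iii), $D(X)$ is invertible for every $E$-vector space $X$ of even dimension. So $X\mapsto(M(D(X)),\phi)$ is a symmetric monoidal functor from the groupoid of these spaces to $\Omega^\infty\bG$, and it extends to the group completion. By cofinality, we obtain homomorphisms on Quillen's K-groups
\[
 J_E\colon K^{\rm alg}_j(E)\to\pi_j\bG\qquad(j\geq1).
\]
The ring map $\Sigma^\infty_+\mathrm BE^\times\to K^{\rm alg}(E)$ sends Pontryagin products to Steinberg symbols. Hence
\[
 J_E\{a_1,\dots,a_j\}=\sym{a_1,\dots,a_j}_{D(E^2)},
\]
where $E^\times$ acts on the first coordinate.

\begin{lemma}\label{sum}
For $A$ as in Proposition~\ref{hilbert} and $j\geq1$, we have
\[
 \sym{a_1,\dots,a_j}_A=\sum_ve_v\,J_{K_v}\{a_1,\dots,a_j\},
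\]
with almost all terms zero. The same holds with $\Az$ replaced by the finite adele ring of any number field containing $H$.
\end{lemma}

\begin{proof}
Tensoring $A$ with a copy of itself carrying the trivial action does not change the symbols. In the odd case we may then discard the invertible factor $C_0(\sigma\oplus\sigma)$. So we may work with $D(\Az\times\Az)$ and the action on the first coordinate. For all but finitely many $\fm$, the $a_i$ and $\ell$ are units of $\widehat R_\fm$ and $H\subseteq\widehat R_\fm$. By Lemma~\ref{basic}(i), these factors contribute nothing to either side. Each remaining $X_v\times X_v$ is a $K_v$-vector space of even dimension. It has an invariant flag with $e_v$ subquotients on which the $a_i$ act by multiplication, and $e_v$ on which they act trivially. By the additivity theorem \cite[\S~3]{Qui}, it gives the element $e_v\{a_1,\dots,a_j\}$ of $K_j^{\rm alg}(K_v)$.
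\end{proof}

\begin{lemma}\label{bounded}
The map $J_E$ vanishes on Steinberg symbols of length at least $3$. Its values on symbols of length $2$ are annihilated by a fixed power of $\ell$.
\end{lemma}

\begin{proof}
For $j\geq3$, the Milnor K-group $K_j^M(E)$ is divisible \cite[Example~1.7]{Mil}. For odd $j\geq3$ we have $\pi_j\bG\cong\Zz_\ell$, so the symbols vanish. It is now enough to show, for each even $j\geq2$, that a fixed power of $\ell$ annihilates all $J_E\{a_1,\dots,a_j\}$. We may assume $n>1$.

Let $A=D(E^2)$. Reorder the $a_i$ so that $\chi(a_1)-1$ has minimal valuation, and replace $a_i$ by $a_i^n$ for $i\geq2$. This multiplies the symbol by $\pm n^{j-1}$. Afterwards the standard basis of $\Delta=\Zz^j$, acting through the $a_i$, is adapted. By Proposition~\ref{orbits}, the image of $\pi_*M(A)_{h\Delta}$ under $\phi_A$ is contained in $\Theta(\hS\otimes\Lambda^*\Delta)$.

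On the other hand, \eqref{killed} and the skeletal filtration of $\mathrm B\Delta$ give a number $k$, depending only on $E$ and $j$, such that $(1-t)^k$ annihilates $\pi_*M(C_0(E^2\setminus\{0\}))_{h\Delta}$. So $(1-t)^k$ times the fundamental class of $\mathrm B\Delta$ lifts to $M(C_0(E^2))_{h\Delta}$, and therefore lies in the image of $\phi_A$.

Applying $\Theta^{-1}$ to this element, we see that all coefficients of $\prod_I(1\mp\vartheta_I\iota_I)$, expanded in the $\iota_I$, lie in the fixed lattice $c(1-t)^{-k}\hS$. The coefficient of $\iota_I$ is $\mp\vartheta_I$ plus a universal integral polynomial in the $\vartheta_{I'}$ with $I'\subsetneq I$. By induction on $|I|$, the denominators of all $\vartheta_I$ are bounded independently of the $a_i$.
\end{proof}

Let $(\ ,\ )_E$ be the $n$-th Hilbert symbol of $E$, with values in $H$. For $E=K_v$ it is the $(m/n)$-th power of $(\ ,\ )_v$. By the last two lemmas, Proposition~\ref{hilbert} follows once we find a sign $\varepsilon$, independent of $E$, with
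\begin{equation}\label{local}
 J_E\{a,b\}=\varepsilon\,\kappa((a,b)_E)\qquad\text{for all }a,b\in E^\times .
\end{equation}
For $n=1$ there is nothing to prove, so let $n>1$.

\subsection{The tame case}

Suppose that the residue field of $E$ has order $q$ prime to $\ell$. Then $D(E)$ is invertible, and $J_E\{a,b\}=\sym{a,b}_{D(E)}$. Let $\cO$ be the valuation ring, $\pi$ a uniformizer, and $Q\supseteq H$ the group of $(q-1)$-th roots of unity. Choose a generator $\omega$ of $Q$ with $t(\omega^{(q-1)/n})=e^{2\pi i/n}$.

Both sides of \eqref{local} vanish on pairs of units, the left one by Lemma~\ref{basic}(i). By Lemma~\ref{bounded}, both vanish if one argument lies in the $\ell$-divisible group $1+\pi\cO$. Since $\{\pi,\pi\}=\{\pi,-1\}$, it is enough to consider the pair $\pi,\omega$. We have $(\pi,\omega)_E=\omega^{\pm(q-1)/n}$, so we must show that
\begin{equation}\label{tame}
 \sym{\pi,\omega}_{D(E)}=\pm\frac1{1-t}\quad\text{in }\hL/\hS .
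\end{equation}
All signs in this subsection depend only on conventions, and not on $E$.

The projections $1_\cO$ and $1_{\pi\cO}$ each define a $Q$-equivariant equivalence $\bP\to M(D(E))$, and $\pi$ carries the first to the second. Let $u^x$ be the translation unitaries. The elements $u^x1_{\pi\cO}u^{-x'}$ with $x,x'\in Q\cup\{0\}$ are matrix units whose diagonal entries add up to $1_\cO$. They span an $H\times Q$-equivariant copy of $\End(\rho)$, where $\rho$ is the permutation representation on $Q\cup\{0\}$. So the first equivalence is $\rho$ times the second, and $\pi$ acts by the unit $\rho^{-1}$ of $\bP^0(\mathrm BQ)$. Let $\lambda$ be the character of $Q$ with $\lambda(\omega)=e^{2\pi i/(q-1)}$. It restricts to $t$ on $H$, so
\[
 \rho=1+\sum_{k=0}^{q-2}t^k\lambda^k .
\]
Restrict to the $2$-skeleton $N=S^1\cup_{q-1}e^2$ of $\mathrm BQ$, whose circle represents $\omega$. There $\lambda=1+x$, where $x^2=0$ and $x$ is pulled back from $\pm$ the Bott class of $N/S^1=S^2$. Thus $\rho=\rho_0(1+zx)$ with
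\[
 \rho_0=1+\tfrac{q-1}n\,\nu\in P^\times,\qquad z=\rho_0^{-1}\sum_{k=0}^{q-2}kt^k\in P.
\]
In $\hL$ we have $\rho_0=1$ and $(1-t)z=-(q-1)$.

Now restrict $J(D(E))$ to the stable summand $\Sigma N=S^1\wedge N$ of $S^1\times\mathrm BQ$, where the first circle represents $\pi$. We get a map $\Sigma N\to\bG$ whose restriction to the bottom cell is $\sym{\pi,\omega}$. By the above, its composite with $\bG\to\Sigma\gl_1\bP$ is the collapse $\Sigma N\to S^3$ followed by $\pm z$. Extend this commutative square to a map from the cofibre sequence
\[
 S^2\xrightarrow{q-1}S^2\to\Sigma N\to S^3\qquad\text{to}\qquad
 \gl_1\bP\to\gl_1\bL\to\bG\to\Sigma\gl_1\bP .
\]
It shows that $\sym{\pi,\omega}$ is represented by an element $\vartheta\in\hL$ with $(q-1)\vartheta=\pm z$. Hence $\vartheta=\pm1/(1-t)$. This proves \eqref{tame} and determines $\varepsilon$.

\subsection{The wild case}

Let $E$ be a finite extension of $\Qz_\ell$. Choose a dense number field $E_0\subseteq E$. After adjoining $H$ and the square root of a negative integer which is a square in $\Qz_\ell$, we may assume that $E_0$ contains $H$ and is totally imaginary. Denote its completions at the finite places by $E_v$, with $E=E_{v_0}$.

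Let $a,b\in E_0^\times$. The group $(E_0\otimes\Rz)^\times$ is connected. So the resulting action of $\Zz^2$ on $W=E_0\otimes\Rz$ is homotopic to the trivial action, through linear actions commuting with $H$. Such a homotopy changes neither the $\Zz^2$-module $M(C_0(W))$ nor its map to $\bP$ given by evaluation at $0$. Hence $\sym{a,b}_{C_0(W)}=0$. Lemma~\ref{basic}(ii) for $V=E_0$ and Lemma~\ref{sum} now give
\[
 \sum_vJ_{E_v}\{a,b\}=0 .
\]
As $E_0$ has no real place, Hilbert reciprocity gives $\prod_v(a,b)_{E_v}=1$. Put $\delta_v(a,b)=J_{E_v}\{a,b\}-\varepsilon\kappa((a,b)_{E_v})$. By the tame case, we conclude that
\[
 \sum_{v\mid\ell}\delta_v(a,b)=0\qquad\text{for all }a,b\in E_0^\times .
\]
By Lemma~\ref{bounded}, each $\delta_v$ is a bimultiplicative map on $E_v^\times\times E_v^\times$ which is annihilated by some $\ell^k$. The $\ell^k$-th powers form an open subgroup of $E_v^\times$, so $\delta_v$ is locally constant. By weak approximation, we can choose $(a,b)$ close to any given pair at $v_0$ and close to $(1,1)$ at the other places above $\ell$. Therefore $\delta_{v_0}=0$. This establishes \eqref{local} for all $E$, and with it Proposition~\ref{hilbert}. \qed

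\end{document}
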